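# The complete multi-Hamiltonian structure of the generalized master systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** P. Bueken showed that a generalized master system on $\mathbf R^{2d+n+1}$, associated to polynomials $F(x,y)$ and $\varphi(x,y)$, is Hamiltonian for $n+2$ compatible Poisson brackets. We determine all rational Poisson brackets which can be added to this family. Suppose that $d\ge2$, $n\ge1$, $d+n\ge4$, and that $1,F,\varphi F_y$ are linearly independent over $\mathbf C(x)$. Then every rational Poisson bracket compatible with the family is a constant linear combination of its members, plus a bivector tangent to the level sets and subject to explicit linear equations. These brackets form an infinite-dimensional vector space, which is the unique maximal compatible extension of the family. Among brackets preserved by the flows, the same classification holds for $d\ge2$, $d+n\ge4$ if and only if $\varphi F_y$ depends on $y$. The results apply to the odd and even master (Mumford) systems of every genus at least two.

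**Keywords:** Integrable systems, compatible Poisson brackets, maximal multi-Hamiltonian structure, Mumford systems, Abelian integrals.

**AMS Classification:** 37J35, 53D17, 14H70.

## 1. Introduction

Since the work of F. Magri [Ma], compatible Poisson brackets have been a standard explanation for the integrability of a dynamical system. Many finite-dimensional systems carry a whole linear space of such brackets. The methods which produce these spaces seldom tell us whether further brackets have been missed.

An important class of examples comes from the master systems of D. Mumford [M] and P. Vanhaecke [Va1], and from their generalization in [Va2]. The data are integers $d\ge1$ and $n\ge0$, a polynomial $F(x,y)$ which depends on $y$, and a non-zero polynomial $\varphi(x,y)$. They determine commuting vector fields $X_0,\dots,X_{d-1}$ on a space of dimension $2d+n+1$, with first integrals $h_0,\dots,h_{d+n}$. The main theorem of P. Bueken [Bu] provides compatible Poisson structures $\pi_0,\dots,\pi_{n+1}$ for which all these vector fields are Hamiltonian.

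Results of this kind have since been obtained for Lie algebraic versions of the Mumford system [PV], for $r$-matrix systems [HH] and for Beauville's systems [IK]; see also [Bc]. The closest generalizations are due to M. Błaszak and K. Marciniak [Bl], [MB], [BM], who treat wide classes of Stäckel systems. All of these are existence theorems. The algebro-geometric brackets of A. Veselov and S. Novikov [VN] have a prescribed form in the separation variables. Maximality has been studied for other families, notably elliptic brackets [OW], [MP] and pencils of Hamiltonian operators [BKM]. To our knowledge, the brackets compatible with $\pi_0,\dots,\pi_{n+1}$ have not been determined, even for the Mumford system of genus two.

Our aim is to determine them. Under the hypotheses given in the abstract, we show that a rational Poisson structure is compatible with all the $\pi_k$ exactly when it has the form
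$$\sum_{k=0}^{n+1}\psi_k\pi_k+\sum_{a<b}B_{ab}(h)\,X_a\wedge X_b .$$
Here the $\psi_k$ are constants, and the $B_{ab}$ are rational solutions of a linear system with constant coefficients. We assume nothing about the rank, the degree or the poles of the unknown bracket. Nor do we assume that the $h_j$ commute for it or that the flows preserve it; both facts are part of the conclusion. The second sum does not affect the Hamiltonian vector fields of the $h_j$. Modulo such terms, Bueken's number $n+2$ is therefore optimal.

The statement is a global one. In suitable local coordinates, given by Abelian integrals, all the $\pi_k$ are constant, so that locally there are many other compatible brackets. A rational bracket, however, must be invariant under the monodromy of these coordinates. This gives relations among periods, of the same nature as the cubic condition of R. Donagi and E. Markman [DM]. The main work consists in solving these relations for arbitrary $F$ and $\varphi$. The use of linearizing coordinates to study invariant tensors is classical; see [Bo].

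Section 2 fixes the notation. In Section 3 we recall the systems, make their brackets constant, and prove the non-vanishing of certain periods. Section 4 solves the differential system to which the problem reduces. The classification is proved in Section 5, where we also discuss its hypotheses. Section 6 treats the master systems.

## 2. Preliminaries

We work over $\mathbf C$; the real statements follow by taking real coefficients. A Poisson bracket is *rational* if its Poisson matrix has rational entries. We identify brackets with bivectors by $(Y\wedge Z)(f,g)=Y(f)Z(g)-Z(f)Y(g)$. Two Poisson brackets are *compatible* if their sum is a Poisson bracket, that is, if
$$\{\{f_1,f_2\},f_3\}'+\{\{f_1,f_2\}',f_3\}+\text{cyclic}=0. \tag{1}$$
A vector field *preserves* a bracket if the Lie derivative of the bivector along it vanishes. Locally Hamiltonian vector fields have this property.

Let $P_m$ be the space of polynomials in $x$ of degree at most $m$. We put $N=d+n$ and $V=P_N$. For $h=\sum h_jx^j$ and $w=\sum w_jx^j$ in $V$ we write $\partial_j=\partial/\partial h_j$ and $\partial_w=\sum w_j\partial_j$. A function on $V$ is called *toric* if it is annihilated by all the operators
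$$\Box_{ij}=\partial_i\partial_{j+1}-\partial_{i+1}\partial_j,\qquad 0\le i,j<N.$$
For functions with values in $\mathbf C[x]$ this is meant coefficientwise. If $f$ is toric, then $\partial_{j_1}\cdots\partial_{j_k}f$ depends only on $k$ and $j_1+\dots+j_k$. Hence the homogeneous part of degree $k$ of a toric polynomial is $L(h^k)$, for a linear map $L$ on $P_{kN}$.

By Taylor's formula, every linear map $L:P_m\to\mathbf C[x]$ is a differential operator with polynomial coefficients:
$$L=\sum_{i=0}^m c_i(x)\frac{d^i}{dx^i},\qquad i!\,c_i(x_0)=L\big((x-x_0)^i\big)(x_0). \tag{2}$$
The dimension of the kernel of a non-zero operator is at most its order. Therefore
$$L\ne0,\quad L(P_m)\subset P_l\quad\Longrightarrow\quad \operatorname{ord}L\ge m-l. \tag{3}$$
The map $[L,x]:q\mapsto L(xq)-xL(q)$ on $P_{m-1}$ is the operator $\sum ic_i\,d^{i-1}/dx^{i-1}$.

## 3. Abel coordinates and periods for the generalized master systems

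We first recall the construction of [Va2] and [Bu]. The phase space $M=\mathbf C^{2d+n+1}$ consists of the triples of polynomials $(u,v,c)$, with $u$ monic of degree $d$, $v\in P_{d-1}$ and $c\in P_n$. The first integrals are the coefficients of
$$h(x)=x^dc(x)+\big(F(x,v(x))-x^dc(x)\big)\bmod u(x),$$
an element of $V$ which is called $G$ in [Bu]. Let $x_1,\dots,x_d$ be the roots of $u$, and put $y_i=v(x_i)$ and $p_i=(x_i,y_i)$. Then $F(p_i)=h(x_i)$.

Fix an integer $\alpha$ with $0\le\alpha\le n+1$. For $0\le k\le n+1$, let $\pi_k=\{\cdot,\cdot\}_k$ be the bracket denoted by $\{\cdot,\cdot\}^{x^{k-\alpha}\varphi}_k$ in [Bu]. It is the rational Poisson bracket for which
$$\{x_i,x_j\}_k=\{y_i,y_j\}_k=0,\qquad \{y_i,x_j\}_k=\delta_{ij}\,x_i^{k-\alpha}\varphi(p_i),$$
and for which the $h_j$ with $j<k$ or $j\ge k+d$ are Casimir functions. Theorem 10 of [Bu] states that the $\pi_k$ are compatible and that the vector fields
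$$X_a=\{\cdot,h_{k+a}\}_k,\qquad a=0,\dots,d-1,$$
do not depend on $k$.

We introduce
$$J=\varphi F_y,\qquad \rho=-\frac{x^\alpha}{J},\qquad D=\frac1{F_y}\frac{\partial}{\partial y},\qquad \Gamma_h=\{F(x,y)=h(x),\ xJ\ne0\}.$$
The derivation $D$ preserves the ring $\mathcal A=\mathbf C[x,y,1/J]$, and $Dx=0$, $DF=1$. The function $x$ is a local coordinate on the curve $\Gamma_h$. When $h$ varies slightly, we deform paths on $\Gamma_h$ by keeping their projections to the $x$-line fixed. Then
$$\partial_j\int\Theta\,dx=\int x^jD\Theta\,dx,\qquad\Theta\in\mathcal A. \tag{4}$$

A dense open subset of $M$ is the set of all $h\in V$ together with $d$ unordered points of $\Gamma_h$ having distinct abscissas. The map $(x,y)\mapsto(x,\dots,x^N,F)$ has a two-dimensional image, so the general $\Gamma_h$ is irreducible by Bertini's theorem. The general fibre of this open subset over $V$ is then irreducible as well.

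Near a general point of $M$, we define Jacobi's linearizing variables
$$t_a=\sum_{i=1}^d\int^{p_i}x^a\rho\,dx,\qquad a=0,\dots,d-1.$$
The integrals are taken on $\Gamma_h$, from points with fixed abscissas. By the Vandermonde determinant, $(t,h)$ are local coordinates. On $M$, the symbol $\partial_j$ will always refer to these coordinates.

**Proposition 1.** *In the coordinates $(t,h)$ one has $X_a=\partial/\partial t_a$ and*
$$\pi_k=\sum_{a=0}^{d-1}X_a\wedge\partial_{k+a}. \tag{5}$$

*Proof.* The polynomial $\{x_j,h(\lambda)\}_k$ in $\lambda$ is a combination of $\lambda^k,\dots,\lambda^{k+d-1}$. Since $h(x_i)=F(p_i)$, its value at $\lambda=x_i$ is $\delta_{ij}x_j^k/\rho(p_j)$. Thus
$$\{x_j,h(\lambda)\}_k=\lambda^k\ell_j(\lambda)/\rho(p_j), \tag{6}$$
where $\ell_j$ is the Lagrange polynomial of degree $d-1$ with $\ell_j(x_i)=\delta_{ij}$.

The value of $dh(\lambda)$ at $\lambda=x_i$ is a combination of $dx_i$ and $dy_i$. So $\{h(\lambda),h(\mu)\}_k$ vanishes at all pairs $(x_i,x_j)$, and by interpolation it is zero. Finally, (4) gives
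$$dt_a=\sum_ix_i^a\rho(p_i)\,dx_i+\sum_j\tau_{a+j}\,dh_j,\qquad \tau_m=\sum_i\int^{p_i}x^mD\rho\,dx.$$
Hence $\{t_a,h(\lambda)\}_k=\lambda^{k+a}$ and $\{t_a,t_b\}_k=\tau_{b+k+a}-\tau_{a+k+b}=0$. ∎

In particular, a rational function on $M$ which is annihilated by all the $X_a$ is constant on the general fibre, and is therefore a rational function of $h$.

We now turn to periods. A form *has no periods* on $\Gamma_h$ if its integral over every closed loop vanishes, loops around punctures included. A plane curve is *vertical* if $x$ is constant on it. We call $h\in V$ *exceptional* if $F-h$ vanishes on a non-vertical component of $J=0$; there are finitely many such $h$. An affine subspace $W\subset V$ is *admissible* if it contains no exceptional polynomial and its direction is $P_{N-2}$ or $(x-x_*)^2P_{N-2}$, with $x_*\in\mathbf C$.

**Lemma 2.** *Let $N\ge4$, let $W$ be admissible and let $\Theta\in\mathcal A$. If $\Theta\,dx$ has no periods on $\Gamma_h$ for a dense set of $h\in W$, then $\Theta$ has no pole along a non-vertical curve, i.e., $\Theta\in\mathbf C(x)[y]$.*

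*Proof.* By continuity, the periods vanish for all $h\in W$. Suppose that $\Theta$ has a non-vertical polar curve. Near a general point $(x_0,y_0)$ this curve is a graph over the $x$-line, and the restriction of $F$ to it is a holomorphic function $\gamma(x)$. There are local coordinates $(x,w)$ in which
$$F=\gamma(x)+w^e,\qquad \Theta=w^{-p}\theta(x,w),\qquad e,p\ge1,\quad\theta(x_0,0)\ne0, \tag{7}$$
and $xJ$ vanishes only for $w=0$.

Put $\xi=x-x_0$, and write the direction of $W$ as $\kappa(x)P_{N-2}$ with $\kappa(x_0)=1$. As $N-2\ge2$, some $h\in W$ agrees with $\gamma$ to second order at $x_0$. Since $h$ is not exceptional,
$$h-\gamma=c\,\xi^m+O(\xi^{m+1}),\qquad c\ne0,\quad m\ge3.$$
For a constant $a$, replace $h$ by
$$h+\kappa(x)\big(a\varepsilon^{e(m-1)}\xi+\varepsilon^{em}\big)\in W,$$
and substitute $\xi=\varepsilon^es$, $w=\varepsilon^mz$. As $\varepsilon\to0$, the curve tends, uniformly on compact sets, to
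$$E_a:\quad z^e=cs^m+as+1,\quad z\ne0,$$
and $\varepsilon^{mp-e}\Theta\,dx$ tends to $\theta(x_0,0)z^{-p}ds$. Every loop on $E_a$ persists for small $\varepsilon$, so $z^{-p}ds$ has no periods on $E_a$. Differentiating also with respect to $a$, we find that the two forms
$$\omega_j=s^jz^{-p-je}\,ds,\qquad j=0,1,$$
have no periods on the irreducible curve $E_0$. They are therefore differentials of regular functions on $E_0$.

Let $q=cs^m+1$. We average a primitive of $\omega_j$ over the automorphisms which multiply $z$ and $s$ by $e$-th and $m$-th roots of unity, so that it transforms in the same way as $\omega_j$. It then has the form $Q(s)z^{e-p-je}$, where $Q\in\mathbf C[s,1/q]$ and $Q/s^{j+1}$ is a function of $s^m$. We obtain
$$qQ'+\sigma_jq'Q=s^j,\qquad \sigma_j=1-j-p/e.$$
A pole of $Q$ of order $\nu\ge1$ at a root of $q$ would require $\sigma_j=\nu$, whereas $\sigma_j<1$. So $Q$ is a non-zero polynomial, and $\deg Q\equiv j+1\pmod m$.

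Since $m-1>j$, the leading terms on the left cancel, which gives $\deg Q=-m\sigma_j$. But $m\sigma_0-m\sigma_1=m$. Hence $1\equiv2\pmod m$, a contradiction. ∎

We shall use the following two conditions, of which the second implies the first.

(I) The polynomial $J$ depends on $y$.

(II) The polynomials $1,F,J$ are linearly independent over $\mathbf C(x)$.

In the next lemma, and in Section 4, the exponent $\alpha$ in $\rho$ may be any non-negative integer.

**Lemma 3.** *Let $N\ge4$, let $W$ be admissible, and let $r,\eta\in\mathbf C[x]$. Assume either (II), or (I) and $\eta=0$. Consider one of the forms*
$$\text{(a)}\quad D^k\big((r+\eta F)\rho\big)\,dx\quad(k\ge1),\qquad\qquad\text{(b)}\quad(rD\rho+\eta\rho)\,dx.$$
*If it has no periods on $\Gamma_h$ for a dense set of $h\in W$, then $r=\eta=0$.*

*Proof.* In the coordinates (7), $D=e^{-1}w^{1-e}\partial/\partial w$. So $D$ raises the order of every pole along a non-vertical curve. By (I), $\rho$ has such a pole, and case (b) follows from Lemma 2.

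In case (a), put $G=(r+\eta F)/J$. By Lemma 2 and the same observation, both $G$ and $DG=G_y/F_y$ lie in $\mathbf C(x)[y]$. Since $\deg_yJ\ge\deg_yF-1$, we have $\deg_yG\le1$. If $G_y\ne0$, it follows that $\deg_yF=1$; this is impossible, because $GJ=r+\eta F$ then has degree at least two in $y$. Hence $G\in\mathbf C(x)$, and the relation $GJ=r+\eta F$ forces $r=\eta=0$. ∎

## 4. Rational solutions of the reduced compatibility equations

In Section 5 the compatibility conditions will be split into $d-1$ copies of one differential system. The purpose of this section is to solve that system.

We begin with the poles of toric functions. The following lemma is related to the theorem of [CDD] that the rational solutions of the hypergeometric system of a monomial curve are Laurent polynomials. Here no homogeneity equations are imposed.

**Lemma 4.** *Let $N\ge2$, and let $f$ be a rational toric function with a pole of order $p\ge1$ along an irreducible hypersurface $H$. Then $H$ is a hyperplane $\delta=0$, where $\delta=h(x_*)-c$ or $\delta=h_N-c$ for constants $x_*,c$. The restriction of $\delta^pf$ to $H$ is invariant under translation by $(x-x_*)^2P_{N-2}$ in the first case, and by $P_{N-2}$ in the second.*

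*Proof.* Let $\delta$ be a local equation of $H$ at a general point. The most singular terms of $\Box_{ij}f=0$ give $\partial_i\delta\,\partial_{j+1}\delta=\partial_{i+1}\delta\,\partial_j\delta$ on $H$. Thus $d\delta$ is proportional to a vector $(1,\zeta,\dots,\zeta^N)$ or to $(0,\dots,0,1)$. The reflection $h_j\leftrightarrow h_{N-j}$ preserves the toric equations and reduces the second case to the first, with $\zeta=0$.

We may now take $\delta=h_0-\kappa(h_1,\dots,h_N)$. Then $\partial_j\delta=\zeta^j$, where $\zeta$ is a function of $h_1,\dots,h_N$, and consequently $\partial_j\zeta=\partial_1(\zeta^j)$. Expand $f=\bar f\,\delta^{-p}+\cdots$, with coefficients depending on $h_1,\dots,h_N$. The coefficient $\bar f$ is a non-zero rational function on $H$: if $Q$ is the irreducible polynomial defining $H$, it is the restriction of $(Q/\partial_0Q)^pf$. The coefficient of $\delta^{-p-1}$ in $\Box_{0j}f=0$ yields
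$$\partial_{j+1}\bar f-\zeta\,\partial_j\bar f-\partial_1(\zeta^j\bar f)=0,\qquad1\le j<N. \tag{8}$$

Put $Y=\partial_2-2\zeta\partial_1$ and $q=\partial_1\zeta$. Then
$$Y\zeta=0,\qquad Yq=2q^2,\qquad Y\bar f=q\bar f.$$
By the first equation, the integral curves of $Y$ on $H$ are straight lines $h+\tau(x-\zeta)^2$. By the other two, $\bar f$ is proportional to $(1-2q_0\tau)^{-1/2}$ along such a line, where $q_0$ is the value of $q$ at $\tau=0$. This is rational in $\tau$ only if $q_0=0$.

Hence $\zeta$ is a constant $x_*$, and $\delta=h(x_*)-c$. Equation (8) now says that $\bar f$ is constant in the directions $(x-x_*)(x^j-x_*^j)$, and these span $(x-x_*)^2P_{N-2}$. ∎

**Proposition 5.** *Let $N\ge4$. Let $f_0,f_1:V\to V$ and $\eta=\eta_0+\eta_1x:V\to P_1$ be rational maps, and put $g=f_1-xf_0$. Suppose that*
$$\partial_jf_1-\partial_{j+1}f_0=x^j\eta,\qquad0\le j<N, \tag{9}$$
$$\partial_{f_0}f_1-\partial_{f_1}f_0=\eta_0f_0+\eta_1f_1, \tag{10}$$
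*and that, for general $h$ and every loop on $\Gamma_h$,*
$$\oint(gD\rho+\eta\rho)\,dx=0, \tag{11}$$
*where $g$ and $\eta$ are evaluated at $h$. Assume either (II), or (I) and $\eta=0$. Then $g=\eta=0$, and $f_0$ does not depend on $h$.*

*Proof. Step 1: the maps $\eta$ and $r=g-h\eta$ are toric.*

Put $K_{ij}=\Box_{ij}\eta\in P_1$. The cyclic sums of $\Box_{jl}\partial_i$ and of $\Box_{jl}\partial_{i+1}$ over $i,j,l$ vanish. Taking $i=0$ and using (9), we get
$$K_{jl}=x^jK_{0l}-x^lK_{0j}.$$
For $(j,l)=(1,N-1)$ this shows that $x^{N-1}K_{01}\in P_2$, so $K_{01}=0$. Then $K_{1l}=xK_{0l}$, so $K_{0l}\in P_0$. Taking distinct $j,l\ge2$, we conclude that all the $K_{jl}$ vanish.

Next, let
$$Y_{ij}=x^i\partial_{j+1}+x^{j+1}\partial_i-x^{i+1}\partial_j-x^j\partial_{i+1}.$$
From (9) we find
$$\Box_{ij}f_0=x^i\partial_j\eta-x^j\partial_i\eta,\qquad \Box_{ij}f_1=x^i\partial_{j+1}\eta-x^j\partial_{i+1}\eta.$$
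Hence $\Box_{ij}g=Y_{ij}\eta=\Box_{ij}(h\eta)$, and $r$ is toric. It takes its values in $P_{N+1}$.

*Step 2: the maps $r$ and $\eta$ are polynomial in $h$.*

For a loop on $\Gamma_h$, write
$$I_m[r,\eta]=\oint D^m\big((r+\eta F)\rho\big)\,dx.$$
Since $F=h$ on $\Gamma_h$, condition (11) reads $I_1[r,\eta]=0$.

Suppose that the coefficients of $r$ and $\eta$ have a polar component $H$, of maximal order $p\ge1$. By Lemma 4, $H$ is a hyperplane $\delta=0$. It is the union of a one-parameter family of parallel subspaces $W$, on each of which $\delta^pr$ and $\delta^p\eta$ are constant. A general $W$ in the family is admissible, and these two constants are finite and not both zero. Multiplying $I_1[r,\eta]=0$ by $\delta^p$ and restricting to $W$, we contradict Lemma 3(a).

*Step 3: a bound on the degree.*

If $r$ and $\eta$ are constant, they vanish by Lemma 3(a). In that case $f_1=xf_0$, so $f_0\in P_{N-1}$, and (9) gives $\partial_jf_0=x^j\partial_0f_0$. Taking $j=N$ shows that $\partial_0f_0=0$, and the proposition follows. It remains to exclude the possibility that the larger of the degrees of $r$ and $\eta$ in $h$ is some $k\ge1$.

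For toric $r$ and $\eta$, formula (4) gives
$$\Box_{0j}I_m[r,\eta]=I_{m+1}[Y_{0j}r,Y_{0j}\eta],$$
and $Y_{0j}r$, $Y_{0j}\eta$ are again toric. After $k$ such steps the arguments no longer depend on $h$. By Lemma 3(a),
$$Y_{0j_1}\cdots Y_{0j_k}r=Y_{0j_1}\cdots Y_{0j_k}\eta=0. \tag{12}$$

Write the parts of degree $k$ of $r$ and $\eta$ as $R(h^k)$ and $S(h^k)$, with linear maps $R:P_{kN}\to P_{N+1}$ and $S:P_{kN}\to P_1$. When its coefficients are evaluated at $x_0$, the operator $Y_{0j}$ is the derivative in the direction $(x-x_0)(x^j-x_0^j)$. The products of $k$ such directions span the multiples of $(x-x_0)^{2k}$ in $P_{kN}$. By (2) and (12), $R$ and $S$ therefore have order at most $2k-1$.

As $kN-1>2k-1$, (3) gives $S=0$. So $R\ne0$, and (3) gives $(k-1)N-1\le2k-1$. Only two cases are left:
$$k=1,\qquad\text{or}\qquad k=2,\quad N=4,\quad\operatorname{ord}R=3.$$

*Step 4: the leading part of (10).*

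By (9), $\partial_{j+1}f_0-x\partial_jf_0=\partial_jg-x^j\eta$, which is a polynomial of degree less than $k$ in $h$. Hence
$$\partial_{j_0}\cdots\partial_{j_k}f_0=x^{j_0+\dots+j_k}\,\partial_0^{k+1}f_0.$$
The left side lies in $P_N$. Taking all indices equal to $N$, we see that these derivatives vanish. So $f_0$ and $f_1$ are polynomials of degree at most $k$ in $h$.

For $z=z_0+z_1x$, let $T(z)$ be the part of degree $k$ of $z_0f_0+z_1f_1$. Let $\bar\eta=\bar\eta_0+\bar\eta_1x=\Lambda_1(h^{k-1})$ be the part of degree $k-1$ of $\eta$, and put
$$\bar g=T(x)-xT(1)=R(h^k)+h\bar\eta.$$
Choose linear maps $L$ on $P_{kN+1}$ and $\Lambda$ on $P_{(k-1)N+1}$, with values in $\mathbf C[x]$, such that $[L,x]=R$, $[\Lambda,x]=\Lambda_1$ and $\Lambda(1)=0$.

The difference $U(z)=T(z)-L(h^kz)-h\Lambda(h^{k-1}z)$ satisfies $U(x)=xU(1)$ and, by (9), $\partial_jU(x)=\partial_{j+1}U(1)$. Thus $\partial_jU(1)=x^j\partial_0U(1)$, and $U(z)=c_0(x)h^kz$ for a polynomial $c_0$. Absorbing $c_0$ into $L$, we have
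$$T(z)=L(h^kz)+h\Lambda(h^{k-1}z). \tag{13}$$
Substitution in the part of degree $2k-1$ of (10) gives
$$kL(h^{k-1}\bar g)+(k-1)\,h\Lambda(h^{k-2}\bar g)+\big(\Lambda(h^{k-1})+\bar\eta_1\big)\bar g=0, \tag{14}$$
the middle term being absent for $k=1$.

*Step 5: the case $k=1$.*

Now $\eta$ is constant, $R$ has order at most one, and $L$ has order one or two. Equation (14) says that the operator $(L+\eta_1)\circ(R+\eta)$ annihilates $P_N$. Its order is at most three, so it is the zero operator. Differential operators have no zero divisors, and $L+\eta_1\ne0$. Hence $R+\eta=0$.

This means that $\bar g=0$ and $\eta\ne0$. Both $g$ and $\eta$ are then independent of $h$, and (11) contradicts Lemma 3(b).

*Step 6: the case $k=2$, $N=4$.*

Here $L$ has order four, with leading coefficient $c(x)\ne0$, and $R$ has leading coefficient $4c(x)$. Take $x_0$ with $c_*=c(x_0)\ne0$, and put
$$\xi=x-x_0,\qquad h=\xi^2+s\xi^3+s'\xi^4.$$
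Writing $\kappa_1,\kappa_2$ for quantities which do not depend on $s$ and $s'$, we compute
$$\bar g=96c_*\xi+\big(480c_*s+\bar\eta(x_0)+\kappa_1\big)\xi^2+O(\xi^3),$$
$$L(h\bar g)(x_0)=24c_*\big(576c_*s+\bar\eta(x_0)\big)+\kappa_2.$$
Since $h$ and $\bar g$ vanish at $x_0$, equation (14) shows that the last expression is zero for all $s,s'$. As $\bar\eta=\Lambda_1(h)$, it follows that
$$\Lambda_1(\xi^3)(x_0)=-576c_*,\qquad \Lambda_1(\xi^4)(x_0)=0.$$
This holds for general $x_0$. By (2), $\Lambda_1$ has order three and leading coefficient $-96c(x)$. Hence $\Lambda$ has order four and leading coefficient $-24c(x)$.

We finally take $h=\xi^4$ and $z=\xi$ in (13):
$$T(\xi)=L(\xi^9)+\xi^4\Lambda(\xi^5)=(3024-2880)\,c_*\xi^5+O(\xi^6).$$
This is impossible, because $T(\xi)\in P_4$. ∎

## 5. Classification of the compatible Poisson brackets

From now on $d\ge2$. We first enlarge Bueken's family, and then show that nothing more can be added.

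For $\psi=\sum\psi_kx^k\in P_{n+1}$, put $\pi_\psi=\sum\psi_k\pi_k$. Let $\mathcal B$ be the space of bivectors $\sum_{a<b}B_{ab}X_a\wedge X_b$, where $B_{ab}=-B_{ba}$ are rational functions of $h$ satisfying
$$\partial_{k+a}B_{bc}+\partial_{k+b}B_{ca}+\partial_{k+c}B_{ab}=0\qquad(0\le k\le n+1,\quad 0\le a,b,c<d). \tag{15}$$
We define
$$\mathcal P=\{\pi_\psi+B:\ \psi\in P_{n+1},\ B\in\mathcal B\}.$$

**Proposition 6.** *The set $\mathcal P$ is an infinite-dimensional vector space of compatible rational Poisson brackets, all preserved by the $X_a$. If $\psi\ne0$, every $X_a$ is Hamiltonian for $\pi_\psi+B$, with a Hamiltonian which is linear in $h$.*

*Proof.* In the coordinates $(t,h)$, the only non-constant components of $\pi_\psi+B$ are $\{t_a,t_b\}=B_{ab}(h)$, and the $h_j$ are in involution. So the bracket is preserved by the $X_a$, and the Jacobi identity needs to be checked only for $t_a,t_b,t_c$. There it is a linear combination of the equations (15). As $\mathcal P$ is a vector space, its elements are compatible.

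For a function $H$ of $h$ we have $\{\cdot,H\}=\sum_a(\partial_{x^a\psi}H)X_a$. If $\psi\neq0$, the polynomials $x^a\psi$ are linearly independent, which gives the required Hamiltonians.

Finally, for distinct constants $\lambda,\mu$ and any rational function $\Phi$ of two variables,
$$B_{ab}=(\lambda^a\mu^b-\lambda^b\mu^a)\,\Phi\big(h(\lambda),h(\mu)\big)$$
solves (15), the left side being a sum of two determinants with a repeated row. ∎

Conversely, let $\{\cdot,\cdot\}$ be a rational Poisson bracket compatible with all the $\pi_k$. Near a general point of $M$ we write
$$B_{ab}=\{t_a,t_b\},\qquad f_a(\lambda)=\{t_a,h(\lambda)\},\qquad C(\lambda,\mu)=\{h(\lambda),h(\mu)\}.$$
A priori, these components depend on both $t$ and $h$. We also put
$$X(\lambda)=\sum_a\lambda^aX_a,\qquad \beta_{ab}(\lambda)=X(\lambda)B_{ab},$$
and regard $f_a$ and $\beta_{ab}$ as elements of $V$ and $P_{d-1}$. By (5), identity (1) gives, for $0\le k\le n+1$,
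$$\lambda^kX(\lambda)C(\mu,\nu)+\mu^kX(\mu)C(\nu,\lambda)+\nu^kX(\nu)C(\lambda,\mu)=0, \tag{16}$$
$$\partial_{k+a}C(\lambda,\mu)=\mu^kX(\mu)f_a(\lambda)-\lambda^kX(\lambda)f_a(\mu), \tag{17}$$
$$\partial_{k+a}f_b-\partial_{k+b}f_a=x^k\beta_{ab}, \tag{18}$$
together with (15).

**Lemma 7.** *Assume $N\ge4$ and (I). Assume also that $n\ge1$, or that the $X_a$ preserve the bracket. Then $C=0$, and the $f_a$ and $\beta_{ab}$ are rational functions of $h$ alone. Moreover, for general $h$ and every loop on $\Gamma_h$,*
$$\oint\beta_{ab}\,\rho\,dx=\oint(x^bf_a-x^af_b)\,D\rho\,dx. \tag{19}$$

*Proof.* We first show that $C$ does not depend on $t$ and that, for a constant $w\in V$,
$$X_bf_a=\delta_{ab}w,\qquad \partial_jC(\lambda,\mu)=\mu^jw(\lambda)-\lambda^jw(\mu). \tag{20}$$
If the $X_a$ preserve the bracket, no component depends on $t$, and (17) gives (20) with $w=0$.

Suppose instead that $n\ge1$. The equations (16) with $k=0,1,2$ form a Vandermonde system, so $C$ does not depend on $t$. For $a<d-1$ put
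$$Z(\lambda,\mu)=\lambda X(\lambda)f_a(\mu)-X(\lambda)f_{a+1}(\mu).$$
Comparing (17) for $(k+1,a)$ and $(k,a+1)$, we get $\lambda^kZ(\lambda,\mu)=\mu^kZ(\mu,\lambda)$ for $k=0,1$. Hence $Z=0$, and $X(\lambda)f_a=\lambda^aX(\lambda)f_0$. The left side has degree at most $d-1$ in $\lambda$. Taking $a=d-1$, we see that $w=X(\lambda)f_0$ does not depend on $\lambda$. This gives both equations (20).

To see that $w$ is constant, choose $a\ne b$; then $X_bw=X_aX_bf_a=0$. Further, the second equation (20) implies $\partial_iw\wedge x^j=\partial_jw\wedge x^i$ in $\bigwedge^2V$. So $\partial_iw$ lies in the span of $x^i$ and $x^j$ for every $j\ne i$. Thus $\partial_iw=\kappa_ix^i$, with $\kappa_i=-\kappa_j$ for $i\ne j$. There are at least three indices, so all the $\kappa_i$ vanish.

By (18), $\beta_{ab}$ does not depend on $t$. All components of the bracket are therefore affine in $t$, with coefficients holomorphic in $h$.

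Now take a loop on $\Gamma_h$. Move $p_1$ along a homologous loop which avoids the points over $x_2,\dots,x_d$. Analytic continuation replaces $t_a$ by $t_a+\Pi_a(h)$, where $\Pi_a=\oint x^a\rho\,dx$. The bracket, being rational, is unchanged. Its components in the coordinates $(t+\Pi,h)$ are thus given by the same affine expressions, which means that
$$\{\Pi_a,h(\mu)\}=\Pi_a\,w(\mu), \tag{21}$$
$$\partial_{f_a}\Pi_b-\partial_{f_b}\Pi_a+\{\Pi_a,\Pi_b\}=\oint\beta_{ab}\,\rho\,dx. \tag{22}$$

The coefficient of $t_1$ in (22), for $(a,b)=(1,0)$, gives $\oint wD\rho\,dx=0$. By (20), $w$ is determined by the globally defined function $C$. So this relation holds, with the same $w$, for general $h$ and all loops, and by continuity for all $h$. Lemma 3 gives $w=0$, so that $C$ is constant. Equation (21) for $a=0$ becomes $\oint C(x,\mu)D\rho\,dx=0$, and Lemma 3 gives $C=0$.

It follows that $f_a(\lambda)=\sum_ix_i^a\rho(p_i)\{x_i,h(\lambda)\}$, which is rational on $M$. As it is annihilated by all the $X_b$, it is a rational function of $h$. By (18), so is $\beta_{ab}$. Finally, (22) reduces to (19). ∎

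We are now in a position to prove the main result.

**Theorem 8.** *Consider a generalized master system with $d\ge2$ and $d+n\ge4$.*

*(1) Suppose that $n\ge1$ and that $1,F,\varphi F_y$ are linearly independent over $\mathbf C(x)$. Then a rational Poisson bracket on $M$ is compatible with $\pi_0,\dots,\pi_{n+1}$ if and only if it belongs to $\mathcal P$.*

*(2) Let $n\ge0$. The set of rational Poisson brackets which are compatible with $\pi_0,\dots,\pi_{n+1}$ and preserved by $X_0,\dots,X_{d-1}$ equals $\mathcal P$ if and only if $\varphi F_y$ depends on $y$.*

*Proof.* The elements of $\mathcal P$ have the stated properties by Proposition 6. Take a compatible bracket as in (1), or as in (2) under condition (I). Lemma 7 applies in both cases.

Fix $a<d-1$. Subtracting two instances of (18), we get
$$\partial_{k+c}f_{a+1}-\partial_{k+c+1}f_a=x^k(\beta_{c,a+1}-x\beta_{ca})\qquad(0\le k\le n,\quad 0\le c<d). \tag{23}$$
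We claim that, for a polynomial $\eta$ independent of $c$,
$$\beta_{c,a+1}-x\beta_{ca}=x^c\eta. \tag{24}$$
In case (1), this follows by comparing (23) for $(1,c)$ and $(0,c+1)$. In case (2), all the $\beta_{ab}$ vanish, and $\eta=0$. Taking $c=d-1$ in (24) shows that $\eta=\eta_0+\eta_1x\in P_1$. Taking $c=a$ gives $\beta_{a,a+1}=x^a\eta$.

We now check the hypotheses of Proposition 5 for $(f_a,f_{a+1},\eta)$, with $\rho$ replaced by $x^a\rho$. Equations (23) and (24) give (9). The Jacobi identity for $t_a,t_{a+1},h(\lambda)$ reads
$$\partial_{f_a}f_{a+1}-\partial_{f_{a+1}}f_a=\sum_c(X_cB_{a,a+1})f_c=\eta_0f_a+\eta_1f_{a+1},$$
which is (10). Equation (19) with $b=a+1$ is (11).

Consequently $f_a$ is constant and $f_{a+1}=xf_a$, for every $a<d-1$. Hence $f_a=x^a\psi$ for all $a$, and $\psi\in P_{n+1}$ because $f_{d-1}\in P_N$. The bracket is therefore
$$\pi_\psi+\sum_{a<b}B_{ab}X_a\wedge X_b.$$
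The $X_a$ are rational and independent, so the $B_{ab}$ are rational on $M$. By (18) we have $\beta_{ab}=0$, so the $B_{ab}$ are functions of $h$. They satisfy (15), and the bracket belongs to $\mathcal P$.

It remains to prove the necessity of (I) in (2). If $J$ depends only on $x$, the $t_a$ depend only on the $x_i$. Then $\partial_j$ is the derivative at fixed $x_1,\dots,x_d$, which is a rational vector field. The bivector
$$X_0\wedge\partial_1+X_1\wedge\partial_0+\sum_{a\ge2}X_a\wedge\partial_a$$
is rational, and constant in the coordinates $(t,h)$. It is thus a compatible Poisson bracket preserved by the $X_a$. It is not in $\mathcal P$, because $f_1\ne xf_0$. ∎

**Corollary 9.** *Assume the hypotheses of Theorem 8(1).*

*(a) The space $\mathcal P$ is the unique maximal linear space of rational Poisson brackets containing $\pi_0,\dots,\pi_{n+1}$. Each of its members has rank at most $2d$, and has $h_0,\dots,h_N$ in involution.*

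*(b) A rational Poisson bracket compatible with the $\pi_k$ is a linear combination of them if and only if the coefficients of $u$ are in involution for it.*

*(c) Bueken's bracket $\{\cdot,\cdot\}^{\varphi'}_{\alpha'}$ is compatible with all the $\pi_k$ if and only if $\varphi'$ is a constant multiple of $x^{\alpha'-\alpha}\varphi$.*

*Proof.* Part (a) follows from Theorem 8, Proposition 6 and (5).

For $\pi_\psi+B$ we have $\{x_i,x_j\}=\sum_{a,b}B_{ab}X_a(x_i)X_b(x_j)$. The matrix $(X_a(x_i))$ is invertible, and (b) follows.

In (c), compatibility implies by (b) that the bracket is some $\pi_\psi$. Its Casimir functions force $\psi P_{d-1}\subset x^{\alpha'}P_{d-1}$, so $\psi$ is a multiple of $x^{\alpha'}$. Comparison of $\{y_i,x_i\}$ then determines $\varphi'$. The converse is Bueken's theorem. ∎

**Remark 1.** Condition (II) in Theorem 8(1) cannot be weakened to (I). Take $F=\varphi=y$ and $\alpha=0$. Let $E$ be the generator of the scaling $(u,v,c)\mapsto(u,sv,sc)$. Then
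$$E=\sum_jh_j\partial_j-\sum_at_aX_a.$$
This vector field preserves every $\pi_k$, and $[X_0,E]=-X_0$. So $X_0\wedge E$ is a compatible rational Poisson bracket. It has $f_0=h$, and does not belong to $\mathcal P$.

**Remark 2.** Some restrictions on the dimensions are also needed. For $d=1$, the bivector $\Phi(h)\pi_0$ is a compatible Poisson bracket preserved by $X_0$, for every rational $\Phi$.

For $(d,n)=(2,0)$, take $F=y^2$, $\varphi=1$ and $\alpha=0$. On the conic $y^2=h(x)$, the form $dx/y^3$ has a primitive which is rational in $x,y,h$. Hence $\tau_0$ is rational on $M$ up to a function of $h$. The derivative with respect to $h_0$ at fixed $x_1,x_2$ is $\partial_0+\tau_0X_0+\tau_1X_1$. It follows that $X_1\wedge\partial_0+B(h)X_0\wedge X_1$ is rational for a suitable local function $B$. This is a compatible bracket outside $\mathcal P$ which is preserved by the flows.

Our arguments do not decide the two cases $(d,n)=(2,1)$ and $(3,0)$.

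## 6. The compatible brackets of the master systems

We conclude with the master systems of [M] and [Va1]. They correspond to $\varphi=1$, $\alpha=0$ and $F=y^2+f(x)$, where $f$ has degree $2d+1$ in the odd case and $2d+2$ in the even case. The genus is $d$, and $n\ge d$. The polynomials $1$, $y^2+f(x)$ and $2y$ are linearly independent over $\mathbf C(x)$. So Theorem 8(1) and Corollary 9 apply in every genus $d\ge2$.

In genus two the answer is particularly simple, because (15) imposes no condition. Consider the odd system, with $d=n=2$, in the coordinates of [Bu, Section 5]:
$$u=x^2+u_1x+u_2,\qquad v=v_1x+v_2,\qquad w=x^3+w_1x^2+w_2x+w_3,$$
$$h=f+v^2-uw=H_1x^4+H_2x^3+H_3x^2+H_4x+H_5.$$
Here $f$ is monic of degree five. The brackets $\pi_0,\dots,\pi_3$ are the four brackets considered there, and $X_0=X_{H_5}$, $X_1=X_{H_4}$.

**Corollary 10.** *The rational Poisson brackets on $\mathbf C^7$ which are compatible with the four known brackets of the two-dimensional odd master system are exactly*
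$$\psi_0\pi_0+\psi_1\pi_1+\psi_2\pi_2+\psi_3\pi_3+\Phi(H_1,\dots,H_5)\,X_{H_5}\wedge X_{H_4},$$
*where the $\psi_k$ are constants and $\Phi$ is an arbitrary rational function. Any two of them are compatible.*

The function $\Phi$ can be read off from one entry of the Poisson matrix. Indeed, (6) gives
$$X_1u_1=2v_1,\qquad X_1u_2=X_0u_1=2v_2,\qquad X_0u_2=2(u_1v_2-u_2v_1),$$
and therefore
$$\{u_1,u_2\}=4\,\Phi(H_1,\dots,H_5)\,(v_2^2-u_1v_1v_2+u_2v_1^2).$$
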